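\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,array,enumitem,tikz}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{example}[prop]{Example}
\newcommand{\tri}{\triangle}
\newcommand{\ex}{\leftrightarrow}

\title{Independence equivalence classes of graphs\\ with no independence root in $(-\frac14,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs are independence equivalent if they have the same independence polynomial. The equivalence class of a single cycle, and that of a single path, are known from the work of Beaton, Brown and Cameron and of Ng. We determine the class of every graph whose independence polynomial has no root in $(-\frac14,0)$, and in particular of every disjoint union of paths and cycles. We list the connected graphs with this property, and show that each class is generated by six infinite families of exchanges of components together with finitely many sporadic ones. As a consequence, we find all graphs of maximum degree at most two that are determined by their independence polynomial.
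\end{abstract}

\section{Definitions and Introduction}

All graphs are finite and simple. Write $i_k(G)$ for the number of sets of $k$ pairwise nonadjacent vertices of $G$. The \emph{independence polynomial} of $G$ is $I(G,x)=\sum_k i_k(G)x^k$. It is multiplicative over disjoint unions, which we denote by $\cup$. The \emph{independence equivalence class} $\mathcal I(G)$ consists of the graphs $H$, up to isomorphism, with $I(H,x)=I(G,x)$, and $G$ is \emph{independence unique} if it is the only member of its class. We use the following recurrences throughout.

\begin{prop}\cite{hoedeli}\label{prop:rec}
If $v$ is a vertex and $uv$ is an edge of $G$, then
\begin{align*}
I(G,x)&=I(G-v,x)+xI(G-N[v],x),\\
I(G,x)&=I(G-uv,x)-x^2I(G-(N(u)\cup N(v)),x).
\end{align*}
\end{prop}

Let $P_n$ and $C_n$ be the path and the cycle on $n$ vertices. For $n\ge4$, let $D_n$ be a triangle with a pendant path on $n-3$ further vertices. Chism~\cite{chism} noticed that $D_n\in\mathcal I(C_n)$, and Oboudi~\cite{oboudi} proved that this class has no third connected member. Beaton, Brown and Cameron~\cite{beaton} treated disconnected graphs for even $n$ and for powers of primes $p\geq5$, and Ng~\cite{ng} settled the remaining cases.

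\begin{prop}\cite{beaton,ng}\label{prop:old}
The graph $C_3$ is independence unique. The classes of $C_6$, $C_9$ and $C_{15}$ have $3$, $6$ and $8$ members respectively. For every other $n$, $\mathcal I(C_n)=\{C_n,D_n\}$.
\end{prop}

Paths of odd order are independence unique~\cite{beaton}, and the classes of paths of even order were found by Ng~\cite{ngpaths}. The arguments in~\cite{ng,ngpaths} bound the degrees in an equivalent graph by using the fact that $I(C_n,x)$ and $I(P_n,x)$ have no repeated roots. This is no longer available for a union of paths and cycles. What such a union does retain is that all its roots lie to the left of $-\frac14$, and we shall assume even less.

\begin{definition}
A graph $G$ is \emph{tame} if $I(G,x)$ has no root in the real interval $(-\frac14,0)$. No condition is placed on nonreal roots or on multiplicities.
\end{definition}

To describe the classes of tame graphs we need names for some graphs.
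\begin{itemize}
\item $Y_{a,b,c}$ is the tree formed by attaching pendant paths on $a$, $b$ and $c$ vertices to one further vertex. We allow $Y_{1,1,0}=P_3$.
\item For $a,b\geq1$, $A_{a,b}$ is a triangle with pendant paths on $a$ and $b$ vertices at two different corners, and $E_{a,b}$ is $C_{a+3}$ with a pendant path on $b$ vertices, as in~\cite{ng}.
\item $K_4^-$ is $K_4$ less an edge. $F_1$ is $C_5$ with a chord, $F_2$ is $K_4^-$ with a leaf attached at a vertex of degree~$2$, and $F_3$ is $C_3$ with a leaf at each vertex. Attaching leaves at two adjacent vertices of $C_4$ gives $F_4$, and attaching them at two opposite vertices gives $Q$.
\item For rooted graphs $R,S$ and $k\ge1$, $W_k(R,S)$ is obtained by identifying their roots with the first and last vertices of $P_k$ (see Figure~\ref{fig:w}). The rooted graphs we use are the single vertex $\bullet$, the triangle $\tri$, and, for $1\le b\le4$, the graph $1b$ whose root carries a leaf and a pendant path on $b$ vertices.
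\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \p in {(0,0.6),(0,-0.6),(1,0),(2,0),(3,0),(4,0.6),(4,-0.6),(6,0.6),(6,-0.6),(7,0),(8,0),(9,-0.6),(9,0.6),(10,0.6),(11,0.6)} \filldraw \p circle[radius=2pt];
\draw (0,0.6)--(1,0)--(0,-0.6) (1,0)--(3,0)--(4,0.6)--(4,-0.6)--(3,0);
\draw (6,0.6)--(7,0)--(6,-0.6) (7,0)--(8,0)--(9,-0.6) (8,0)--(9,0.6)--(11,0.6);
\end{tikzpicture}
\caption{The graphs $W_3(11,\tri)$ and $W_2(11,13)$}\label{fig:w}
\end{figure}

To apply an \emph{exchange} $X\ex X'$ to a graph is to replace a union of components isomorphic to one side by a copy of the other side. Our exchanges are those of Table~\ref{tab:ex} and the following.
\begin{enumerate}[label=(X\arabic*),leftmargin=4em]
\item $D_n\ex C_n$ for $n\ge4$,
\item $P_{2n+2}\ex P_n\cup C_{n+2}$ for $n\ge1$,
\item $Y_{1,2,c}\ex P_1\cup C_{c+3}$ for $c\ge1$,
\item $W_k(12,R)\ex P_1\cup W_k(\tri,R)$ for $k\ge1$ and $R\in\{11,12,\tri\}$,
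\item $W_k(\tri,\tri)\ex K_4\cup P_k$ for $k\ge1$,
\item $W_{2k+2}(11,11)\ex W_k(11,\tri)\cup Y_{1,1,k-1}$ for $k\ge1$,
\item $Y_{2,2,4}\cup C_4\ex P_1\cup C_{12}$,
\item $Y_{1,3,9}\cup C_3\cup C_7\ex P_3\cup C_{21}$.
\end{enumerate}

\begin{table}[t]
\centering\small
$\begin{array}{l|l|l}
X & X' & i_1,i_2,\ldots\\ \hline\hline
C_6 & P_2\cup K_4^- & 6,9,2\\
C_9 & C_3\cup A_{1,2} & 9,27,30,9\\
C_{15} & C_3\cup C_5\cup A_{1,3} & 15,90,275,450,378,140,15\\
A_{1,1},\ E_{1,1} & P_1\cup K_4^- & 5,5,1\\
E_{1,2},\ E_{2,1},\ W_2(11,\tri) & A_{1,2} & 6,9,3\\
E_{1,3},\ E_{3,1} & A_{1,3} & 7,14,8,1\\
A_{1,4},\ E_{1,4},\ E_{4,1} & K_4\cup P_1\cup P_3 & 8,20,17,4\\
A_{2,2},\ E_{2,2} & K_4\cup P_1\cup P_2 & 7,14,8\\
F_1,\ F_2 & K_4\cup P_1 & 5,4\\
F_3,\ F_4 & K_4\cup 2P_1 & 6,9,4\\ \hline
Y_{1,1,5} & P_1\cup P_3\cup K_4^- & 8,21,21,8,1\\
Y_{1,1,10} & P_3\cup C_4\cup A_{1,2} & 13,66,166,218,147,48,6\\
Y_{1,3,4} & P_3\cup A_{1,2} & 9,28,36,18,3\\
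Y_{1,3,6} & P_2\cup W_5(11,\tri) & 11,45,85,75,28,4\\
Y_{1,3,7} & P_5\cup A_{1,3} & 12,55,121,132,67,14,1\\
Y_{1,3,14} & K_4\cup P_1\cup P_3\cup P_5\cup C_6 & 19,153,681,1833,3070,3178,1962,677,118,8\\
Y_{1,4,4} & P_2\cup W_4(11,\tri) & 10,36,57,39,10\\
Y_{1,4,5} & P_4\cup A_{1,3} & 11,45,85,75,28,3\\
Y_{1,4,8} & K_4\cup P_1\cup P_3\cup P_6 & 14,78,221,338,274,108,16\\
Y_{1,5,6} & K_4\cup P_1\cup P_3\cup P_5 & 13,66,166,217,142,41,4\\
Y_{2,2,3} & P_2\cup A_{1,2} & 8,21,21,6\\
Y_{2,2,7} & K_4\cup P_1\cup P_2\cup P_5 & 12,55,121,131,62,8\\
Y_{2,3,3} & P_2\cup A_{1,3} & 9,28,36,17,2\\
Y_{2,3,4} & K_4\cup P_1\cup P_2\cup P_3 & 10,36,57,38,8\\ \hline
W_2(11,11) & 2P_1\cup K_4^- & 6,10,6,1\\
W_7(11,\tri) & C_4\cup A_{1,3} & 11,44,78,61,20,2\\
W_{12}(11,\tri) & K_4^-\cup Y_{1,4,6} & 16,104,353,671,716,413,119,13\\
W_2(11,13) & P_1\cup A_{1,3} & 8,21,22,9,1\\
W_3(11,13) & P_3\cup Q & 9,28,37,22,7,1\\
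W_8(11,13) & K_4\cup P_1\cup P_3\cup Y_{1,1,3} & 14,78,222,347,302,145,37,4\\
W_2(11,14) & K_4\cup 2P_1\cup P_3 & 9,28,37,21,4
\end{array}$
\caption{Sporadic exchanges $X\ex X'$, one for each graph in the first column, with the coefficients of the common independence polynomial}\label{tab:ex}
\end{table}

Our main result is that these account for every equivalence.

\begin{theorem}\label{thm:main}
Let $G$ be a tame graph, for instance any graph of maximum degree at most~$2$. Then a graph $H$ belongs to $\mathcal I(G)$ if and only if $H$ can be obtained from $G$ by a finite sequence of the exchanges (X1)--(X8) and those of Table~\ref{tab:ex}.
\end{theorem}

\begin{corollary}\label{cor:unique}
\begin{enumerate}[label=(\roman*)]
\item A graph of maximum degree at most $2$ is independence unique if and only if each component is $P_2$, $C_3$ or a path of odd order, and $P_1$ and $C_3$ are not both components.
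\item Let $G$ be a disjoint union of cycles, with $c_n$ of length $n$. If $c_6=c_9=c_{15}=0$, then $\mathcal I(G)$ consists of the $\prod_{n\ge4}(c_n+1)$ graphs obtained by replacing some of the components $C_n$ with $D_n$. Otherwise $\mathcal I(G)$ is strictly larger.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:components}
The following are equivalent for a connected graph $H$.
\begin{enumerate}[label=(\roman*)]
\item $H$ is a component of a graph that is independence equivalent to a union of paths and cycles.
\item All roots of $I(H,x)$ are real and less than $-\frac14$.
\item $H$ is of the form $P_n$, $C_n$, $D_n$ or $Y_{1,2,c}$, or is one of the following $24$ graphs:
\begin{gather*}
K_4^-,\quad A_{1,b}\ (b\le3),\quad E_{a,b}\ (ab\le3),\quad W_2(11,R)\ (R=11,12,13,\tri),\quad W_7(11,R)\ (R=12,\tri),\\
Y_{1,1,5},\ Y_{1,1,10},\ Y_{1,3,4},\ Y_{1,3,7},\ Y_{1,3,9},\ Y_{1,4,5},\ Y_{2,2,3},\ Y_{2,2,4},\ Y_{2,3,3}.
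\end{gather*}
\end{enumerate}
\end{corollary}

\begin{example}
Starting from $C_9$, the exchanges reach only $D_9$ and the graphs $C_3\cup X$ with $X$ one of $A_{1,2}$, $E_{1,2}$, $E_{2,1}$, $W_2(11,\tri)$. The rest of Proposition~\ref{prop:old} is recovered in the same way. The class of a union need not come from the classes of its components: $\mathcal I(C_6\cup C_9)$ contains $3\cdot6$ graphs of that kind and exactly one more, $K_4^-\cup C_3\cup Y_{2,2,3}$.
\end{example}

The substance of Theorem~\ref{thm:main} is that the list of exchanges is complete; a number of them are known individually. Exchange (X1) is due to Chism~\cite{chism} and (X2) to Zhang~\cite{zhang}. Exchanges (X3) and (X7) are in~\cite{ngpaths}, and the first six rows of Table~\ref{tab:ex} are in~\cite{oboudi,beaton,ng,ngpaths}. Factorising the polynomial and discarding candidate components by their roots is also the approach of~\cite{beaton,ng,ngpaths}. Our results are analogues of Smith's list of the graphs of spectral radius at most $2$~\cite{smith} and of the study of their spectra by Cvetkovi\'c and Gutman~\cite{cvetkovic}.

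The proof has three steps. In Section~\ref{sec:factor} we verify the exchanges, and in Section~\ref{sec:structure} we list the connected tame graphs. All but two of these can be broken up by exchanges into what we call basic graphs. In Section~\ref{sec:roots} we compare largest roots to show that the polynomials of the basic graphs satisfy no multiplicative relation. The steps are combined in Section~\ref{sec:classes}.

\section{Factorisation of the Independence Polynomials}\label{sec:factor}

We use the substitution
\begin{equation}\label{eq:sub}
x=-\frac1{4\cos^2t},\qquad 0<t<\frac\pi2,
\end{equation}
under which $x$ decreases from $-\frac14$ to $-\infty$. Proposition~\ref{prop:rec} gives the familiar formulas (compare~\cite{alikhani})
\begin{equation}\label{eq:pc}
I(P_n,x)=\frac{\sin (n+2)t}{(2\cos t)^{n+1}\sin t},\qquad I(C_n,x)=\frac{2\cos nt}{(2\cos t)^n}.
\end{equation}
Counting zeros shows that all roots of these polynomials lie in $(-\infty,-\frac14)$. Hence every graph of maximum degree at most $2$ is tame.

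Fix $t\in(0,\frac\pi4)$. A graph $R$ with root $v$ has \emph{coordinates} $(c,\theta)$ if
$$I(R-v,x)=c\sin\theta,\qquad I(R,x)=\frac{c\sin(\theta+t)}{2\cos t}.$$
Thus $\bullet$ has coordinates $(1/\sin2t,\,2t)$ and $\tri$ has coordinates $(1/(2\cos^2t),\,\frac\pi2+2t)$. The graph $11$ has coordinates $((1+x)^2/\sin\varphi,\,\varphi)$, where $\varphi=\varphi(t)\in(0,\pi)$ is defined by
\begin{equation}\label{eq:phi}
\cot\varphi=\frac{1+4x+x^2}{(1+x)^2}\cot t=\frac{s^2-3}{(s+1)^2}\cot t,\qquad s=2\cos2t.
\end{equation}

\begin{lemma}\label{lem:w}
If $R$ and $S$ have coordinates $(c,\theta)$ and $(c',\theta')$, then
$$I(W_k(R,S),x)=\frac{cc'\sin t\,\sin(\theta+\theta'+(k-2)t)}{(2\cos t)^{k-1}}.$$
\end{lemma}
\begin{proof}
We have $xI(R-N[v],x)=I(R,x)-I(R-v,x)=-c\sin(\theta-t)/(2\cos t)$, and similarly for $S$. Deleting the common root gives
$$I(W_1(R,S),x)=cc'\bigl(\sin\theta\sin\theta'-\sin(\theta-t)\sin(\theta'-t)\bigr)=cc'\sin t\sin(\theta+\theta'-t).$$
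Let $R^+$ be obtained by attaching a leaf to $v$ and making it the root. By Proposition~\ref{prop:rec}, $R^+$ has coordinates $(c/(2\cos t),\theta+t)$. As $W_{k+1}(R,S)=W_k(R^+,S)$, the formula follows by induction.
\end{proof}

\begin{prop}\label{prop:valid}
The two sides of each exchange have the same independence polynomial.
\end{prop}
\begin{proof}
Exchange (X2) follows from~\eqref{eq:pc}. Exchanges (X1) and (X5) follow from~\eqref{eq:pc} and Lemma~\ref{lem:w}, since $D_n=W_{n-2}(\tri,\bullet)$ and $I(K_4,x)=1+4x=-\tan^2t$.

The polynomials $I(R,x)$ and $I(R-v,x)$ for $R=12$ are $1+x$ times those for $R=\tri$. So $I(W_k(12,S),x)=(1+x)I(W_k(\tri,S),x)$. This gives (X4) and, on taking $S=\bullet$, (X3).

For (X6), note that $Y_{1,1,k-1}=W_k(11,\bullet)$. If $(c,\varphi)$ are the coordinates of $11$, then Lemma~\ref{lem:w} evaluates both sides as $c^2\sin t\sin(2\varphi+2kt)/(2\cos t)^{2k+1}$.

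The remaining exchanges are finitely many polynomial identities. They are checked by expanding with Proposition~\ref{prop:rec}; along each of the sequences $Y_{a,b,k}$, $E_{a,k}$ and $W_k(R,S)$ the polynomials satisfy $p_k=p_{k-1}+xp_{k-2}$. Table~\ref{tab:ex} records the results for its rows. For (X7) and (X8) we find
\begin{align*}
I(Y_{2,2,4},x)&=(1+x)(1+8x+20x^2+16x^3+x^4),\\
I(Y_{1,3,9},x)&=(1+3x+x^2)(1+11x+44x^2+78x^3+60x^4+16x^5+x^6),
\end{align*}
and the second factors are $I(C_{12},x)/I(C_4,x)$ and $I(C_{21},x)/I(C_3\cup C_7,x)$ respectively.
\end{proof}

\section{Structure of a connected tame graph}\label{sec:structure}

\begin{prop}\label{prop:list}
The connected tame graphs are precisely the following:
\begin{enumerate}[label=(\roman*)]
\item all $P_n$, $C_n$, $D_n$, $Y_{1,1,c}$, $Y_{1,2,c}$, and $W_k(R,S)$ with $R,S\in\{11,12,\tri\}$;
\item $Y_{1,3,c}$ $(3\le c\le14)$, $Y_{1,4,c}$ $(4\le c\le8)$, $Y_{1,5,5}$, $Y_{1,5,6}$, $Y_{2,2,c}$ $(2\le c\le7)$, $Y_{2,3,3}$, $Y_{2,3,4}$;
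\item $W_k(11,13)$ $(k\le8)$ and $W_k(11,14)$ $(k\le2)$;
\item $A_{a,b}$ and $E_{a,b}$ $(ab\le4)$, $K_4^-$, $K_4$, $F_1$, $F_2$, $F_3$, $F_4$ and $Q$.
\end{enumerate}
\end{prop}

The proof occupies this section and relies on the following monotonicity.

\begin{prop}\cite{csikvari}\label{prop:mono}
For every graph $G$ with at least one vertex, $I(G,x)$ has a real root. Let $\xi(G)$ be the largest. If $G$ is connected and $H$ is a proper subgraph with at least one vertex, not necessarily induced, then $\xi(H)<\xi(G)$.
\end{prop}

Let $G$ be connected and tame, and put $w(H)=2^{|V(H)|}I(H,-\frac14)$. By Proposition~\ref{prop:mono}, $w(G)\ge0$ and $w(H)>0$ for every proper subgraph $H$ of $G$. In particular, a subgraph with $w=0$ is all of $G$. We have $w(P_n)=(n+2)/2$ for $n\geq 0$ and $w(C_n)=2$. For a vertex $v$ of degree $d$ in $H$,
\begin{equation}\label{eq:w}
w(H)=2w(H-v)-2^{d-1}w(H-N[v]).
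\end{equation}

For a connected subgraph $R$ of $G$ with root $v$, let $\rho(R)=w(R)/w(R-v)$. Let $u_1,\ldots,u_d$ be the neighbours of $v$ in $R$, and let $R_i$ be the component of $R-\{v,u_1,\ldots,u_{i-1}\}$ containing $u_i$, rooted at $u_i$. The product of the $\rho(R_i)$ telescopes to $w(R-v)/w(R-N[v])$, so
\begin{equation}\label{eq:rho}
\rho(R)=2-\frac{2^{d-1}}{\rho(R_1)\cdots\rho(R_d)}.
\end{equation}
This is the standard ratio recursion; see~\cite{scottsokal}. Call $R$ \emph{light} if $\rho(R)\ge1$, and in that case define its \emph{weight} $a$ by $\rho(R)=1+1/a$, allowing $a=\infty$.

\begin{lemma}\label{lem:light}
A connected rooted proper subgraph $R$ of $G$ is light if and only if $R=W_k(S,\bullet)$, rooted at the last vertex of $P_k$, with $S\in\{\bullet,11,12,\tri\}$. The weights in the four cases are $k+1$, $k+8$, $\infty$ and $\infty$.
\end{lemma}
\begin{proof}
All the ratios are positive, so~\eqref{eq:rho} and induction give $\rho(R)\le2-\frac12(\frac43)^d\le\frac32$. Thus $\rho(P_1)=\frac32$, $\rho(P_2)=\frac43$, and $\rho(R)<\frac43$ for all other $R$. Also, a light graph has $d\le2$.

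If $d=0$ then $R=\bullet$, of weight $2$. If $d=1$ then $R$ is light exactly when $R_1$ is, and its weight is one more than that of $R_1$. If $d=2$ then $R$ is light exactly when $\rho(R_1)\rho(R_2)\ge2$. One possibility is $R_1=R_2=P_1$, which gives $R=11$ and $\rho(R)=\frac{10}9$. The only other is $\{R_1,R_2\}=\{P_1,P_2\}$. Then $\rho(R)=1$, and $R$ is $\tri$ or $12$ according to whether $u_1$ and $u_2$ are adjacent. The lemma follows by induction.
\end{proof}

\subsection{The case where $G$ is a tree}\label{sec:tree}

Deleting an edge $uv$ leaves trees $R$ and $S$ rooted at $u$ and $v$, and Proposition~\ref{prop:rec} gives
\begin{equation}\label{eq:bridge}
w(G)=2\,w(R-u)\,w(S-v)\,\bigl(\rho(R)+\rho(S)-2\bigr).
\end{equation}
Hence $R$ or $S$ is light. Direct each edge away from a light side, and let $v$ be a sink, of degree $d$. Every component of $G-v$, rooted at its neighbour of $v$, is light. Let the weights be $a_1\le\cdots\le a_d$. By~\eqref{eq:rho}, the condition $w(G)\ge0$ reads
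\begin{equation}\label{eq:tree}
\prod_{i=1}^d\left(1+\frac1{a_i}\right)\ge2^{d-2}.
\end{equation}
Since $a_i\ge2$, this forces $d\le4$. If $d\le2$, then $G=W_k(R,S)$ with $R,S\in\{\bullet,11,12\}$. For $d=3$ the solutions are
$$(2,2,a),\quad(2,3,a),\quad(2,4,{\le}15),\quad(2,5,{\le}9),\quad(2,6,{\le}7),\quad(3,3,{\le}8),\quad(3,4,{\le}5),$$
where $a$ is unrestricted. For $d=4$ they are $(2,2,2,{\le}5)$ and $(2,2,3,3)$. A branch of finite weight $a$ is $P_{a-1}$ or, if $a\ge9$, possibly $W_{a-8}(11,\bullet)$. A branch of infinite weight is some $W_k(12,\bullet)$. Substituting these branches gives exactly the trees in (i)--(iii).

\subsection{The case where the longest cycle is a triangle}

Deleting the edges of a triangle $v_1v_2v_3$ leaves three components $R_i$, rooted at the $v_i$, since otherwise $G$ would have a longer cycle. An independent set contains at most one $v_i$, so
$$w(G)=4\bigl(\rho(R_1)+\rho(R_2)+\rho(R_3)-4\bigr)\prod_{i=1}^3w(R_i-v_i).$$
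As $\rho(R_i)\le\frac32$, all three are light, and their weights satisfy $1/a_1+1/a_2+1/a_3\ge1$. The solutions $(2,2,a)$ give $C_3$, $D_n$ and $W_k(\tri,S)$ with $S\in\{11,12,\tri\}$. The remaining solutions $(2,3,{\le}6)$, $(2,4,4)$ and $(3,3,3)$ give $A_{1,b}$ with $b\le4$, $A_{2,2}$ and $F_3$.

\subsection{The case where $G$ has a cycle of length at least $4$}

Suppose first that some cycle has a chord, dividing it into arcs with $p$ and $q$ interior vertices. By the edge recurrence, the cycle together with this chord has $w=2-pq$. So this subgraph is $K_4^-$, or else it is $F_1$ and $G=F_1$. A connected graph properly containing $K_4^-$ contains $K_4$, $F_2$, or $K_4^-$ with a leaf at a vertex of degree $3$. These have $w=0$, $0$ and $-\frac12$. Therefore $G$ is one of $K_4^-$, $K_4$, $F_1$ and $F_2$.

Now suppose that no cycle has a chord. Let $C$ be a cycle of length $m\ge4$, and assume $G\neq C$. From~\eqref{eq:w} we get $w(E_{a,b})=2-ab/2$. Since $G$ contains $E_{m-3,1}$, we have $m\le7$.

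If exactly one edge leaves $C$, it is a bridge, and~\eqref{eq:bridge} applies with $R=C$. As $\rho(C)=4/(m+1)\le\frac45$, the other side is light of weight at most $5$. By Lemma~\ref{lem:light} it is a pendant path. So $G=E_{a,b}$, and $ab\le4$.

Otherwise, consider the subgraph $H$ formed by $C$ and any two edges leaving it. There are three possibilities, and in each we evaluate $w(H)$ by~\eqref{eq:w}.
\begin{itemize}
\item The edges have the same end outside $C$. Their ends on $C$ are not adjacent, as there are no chords. Hence $w(H)=4-2w(P_p)w(P_q)<0$, with $p,q\ge1$.
\item The edges have the same end on $C$. Then $w(H)=7-m-\frac34(m+1)<0$.
\item The edges are disjoint, and their ends divide $C$ into arcs with $p$ and $q$ interior vertices, where $p+q=m-2$. Then $w(H)=6-\frac32m+\frac14pq$. This is negative for $m=5,6,7$. For $m=4$ we get $w(F_4)=0$ or $w(Q)=\frac14$.
\end{itemize}
So either $G=F_4$, or $m=4$ and exactly two edges leave $C$, forming a copy of $Q$. In the latter case, if $G\neq Q$ then some further edge meets a leaf of $Q$. It cannot join the two leaves, as that creates a $5$-cycle with two edges leaving it. It cannot lead to a new vertex, as that creates a subgraph with $w=2w(Q)-w(E_{1,1})=-1$. Hence $G=Q$.

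\subsection{The converse}\label{sec:converse}

Let $T$ be a rooted tree. For a vertex $u$, let $T_u$ be the subtree formed by $u$ and its descendants, and put $r_u(x)=I(T_u,x)/I(T_u-u,x)$. Then
\begin{equation}\label{eq:r}
r_u(x)=1+\frac{x}{\prod_{u'\text{ child of }u}r_{u'}(x)},\qquad I(T,x)=\prod_ur_u(x).
\end{equation}
Suppose $x_0<0$, and $r_u(x_0)$ is nonnegative at the root and positive elsewhere. Working up from the leaves, each $r_u$ is strictly increasing on $[x_0,0]$. Therefore $I(T,x)$ has no root in $(x_0,0]$.

For the trees of Section~\ref{sec:tree}, rooted at $v$, this hypothesis holds at $x_0=-\frac14$, by the values in Lemma~\ref{lem:light} and by~\eqref{eq:tree}. So the listed trees are tame, as are the cycles and $K_4$. By Proposition~\ref{prop:valid}, the polynomial of every other listed graph divides a product of polynomials of these graphs. This completes the proof of Proposition~\ref{prop:list}.\qed

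\section{The largest roots of the basic graphs}\label{sec:roots}

\begin{definition}\label{def:basic}
The \emph{basic graphs} are $K_4$ and the graphs of the following four types.
\begin{enumerate}[label=\Roman*.]
\item $P_n$ for odd $n$, $P_2$, $C_n$ for $n\ne6,9,15$, and $K_4^-$, $A_{1,2}$, $A_{1,3}$.
\item $Y_{1,1,c}$ for $c\ge1$, $c\ne2,5,10,21$.
\item $W_k(11,11)$ for odd $k$, $W_k(11,\tri)$ for $k\ne2,7,12$, and $Y_{1,4,6}$.
\item $Y_{1,1,21}$ and the nineteen graphs named in Table~\ref{tab:h}.
\end{enumerate}
\end{definition}

If the largest real root of a polynomial is $-1/(4\cos^2(\pi/h))$ with $h>2$, we call the real number $h$ its \emph{height}. The height of a graph is that of its independence polynomial. By~\eqref{eq:pc}, $P_n$ has height $n+2$ and $C_n$ has height $2n$. The first three rows of Table~\ref{tab:ex} then show that $K_4^-$, $A_{1,2}$ and $A_{1,3}$ have heights $12$, $18$ and $30$. Consequently, the graphs of type I have heights $3,4,5,\ldots$, each occurring once.

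For the other types we use the function
$$\ell(h)=\frac h\pi\,\varphi\!\left(\frac\pi h\right),\qquad h>4,$$
where $\varphi$ is given by~\eqref{eq:phi}.

\begin{lemma}\label{lem:ell}
\begin{enumerate}[label=(\roman*)]
\item The function $\ell$ is strictly increasing and less than $9$.
\item The heights of $Y_{1,1,c}$ $(c\geq 0)$, $W_k(11,11)$ and $W_k(11,\tri)$ are at least $5$. They are the unique solutions $h>4$ of, respectively,
$$h-\ell(h)=c+1,\qquad h-2\ell(h)=k-2,\qquad h-2\ell(h)=2k.$$
\item At $h=5,8,12,18,30$, the values of $\ell$ are $4,5,6,7,8$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:phi}, $\varphi(t)\to0$ as $t\to0$, and differentiation gives
$$\varphi'(t)=2+\frac{s^2+2s-1}{5+4s-s^2-s^3}.$$
The denominator is positive for $0\le s\le2$, and the derivative of the right side with respect to $s$ has numerator $s^4+4s^3+3s^2+8s+14>0$. So $\varphi'$ decreases from $9$ to $\frac95$ as $t$ goes from $0$ to $\frac\pi4$. Hence $\varphi(t)/t$ is strictly decreasing and less than $9$, which is (i).

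The graphs in (ii) are tame. By Lemma~\ref{lem:w}, for $0<t<\frac\pi4$ their polynomials are positive multiples of the sines of
$$\varphi+(c+1)t,\qquad 2\varphi+(k-2)t,\qquad \tfrac\pi2+\varphi+kt.$$
Letting $t\to0$ in that lemma, with $\varphi\sim9t$, shows that $-\frac14$ is not a root. Each graph contains $P_3$, so its height is at least $5$ by Proposition~\ref{prop:mono}. The three angles increase strictly from $0$, $0$ and $\frac\pi2$, so the largest root occurs where the angle equals $\pi$. Putting $t=\pi/h$ gives (ii).

The graph $Y_{1,1,0}=P_3$ has height $5$. By (X3) and Table~\ref{tab:ex}, the graphs $Y_{1,1,2}$, $Y_{1,1,5}$, $Y_{1,1,10}$ and $W_7(11,\tri)$ have heights $8$, $12$, $18$ and $30$. Now (iii) follows from (ii).
\end{proof}

The next lemma separates the infinite families from one another. Its proof uses the device of comparing a root of unity with its square, as in~\cite{bradford}. The two cubics that appear are those in the Coxeter polynomials of the diagrams $E_n$, whose cyclotomic factors were found by Gross, Hironaka and McMullen~\cite{ghm}.

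\begin{lemma}\label{lem:two}
If $h\ge5$ and at least two of $h$, $h-\ell(h)$ and $h-2\ell(h)$ are integers, then $h\in\{5,8,12,18,30\}$.
\end{lemma}
\begin{proof}
The hypothesis implies that $h$ and $2\ell(h)$ are integers. If $\ell(h)$ is an integer, we are done by Lemma~\ref{lem:ell}(i) and (iii). So suppose that $2\ell(h)$ is odd.

Put $t=\pi/h$ and $z=e^{2it}$, a primitive $h$th root of unity. Substituting $s=z+z^{-1}$ and $i\tan t=(z-1)/(z+1)$ into~\eqref{eq:phi} gives
$$e^{2i\varphi}=U(z):=\frac{z^2p(z)}{q(z)},\qquad p(z)=z^3+z^2-1,\quad q(z)=1+z-z^3.$$
Neither cubic vanishes at a root of unity. We have $U(z)^h=e^{2\pi i\ell(h)}=-1$. If $h$ is even this is impossible, because every root of unity in $\mathbb Q(z)$ then has order dividing $h$.

If $h$ is odd, then $U(z)=-z^j$ for some integer $j$. Applying the automorphism $z\mapsto z^2$ of $\mathbb Q(z)$ gives $U(z^2)=-U(z)^2$. Therefore
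$$0=p(z^2)q(z)^2+p(z)^2q(z^2)=-2z\,(z^{10}+z^9-z^7-z^6-z^5-z^4-z^3+z+1).$$
The last factor is Lehmer's polynomial~\cite{lehmer}, which is irreducible and has the real root $1.176\ldots$. It does not vanish at a root of unity, so we have a contradiction.
\end{proof}

The graph $Y_{1,1,21}$ needs separate treatment, since by Lemma~\ref{lem:ell} it has the same height, $30$, as $A_{1,3}$. The polynomial $I(A_{1,3},x)$ is irreducible~\cite{ng}, so
$$g(x)=I(Y_{1,1,21},x)/I(A_{1,3},x)$$
belongs to $\mathbb Z[x]$. The angle $\varphi+22t$ has positive derivative, so the largest root of $I(Y_{1,1,21},x)$ is simple, and the next occurs where this angle equals $2\pi$. That is, it occurs at $t=\pi/h$ with $2h-\ell(h)=22$, so $h>11$. The other roots of $I(A_{1,3},x)$ are roots of $I(C_{15},x)$ with $t\geq\pi/10$. Hence this $h$ is the height of $g$.

Table~\ref{tab:h} gives the heights of $g$ and of the other graphs of type IV. Every decimal entry is within $0.002$ of its true value. This table is the only use of numerical approximation in the paper, and each row can be confirmed as follows. For a tree $T$ with tabulated height $h$, all the ratios~\eqref{eq:r} are positive at $t=\pi/(h+0.001)$, while $I(T,x)<0$ at $t=\pi/(h-0.001)$. By Section~\ref{sec:converse}, the largest root lies between these two points. The graph $Q$ has the same height as the tree $W_3(11,13)$, by Table~\ref{tab:ex}. The row for $g$ comes from $2h-\ell(h)=22$, and the last two columns are evaluated from~\eqref{eq:phi}.

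\begin{table}[ht]
\centering\small
$\begin{array}{l|l|r|r|r}
 & i_1,i_2,\ldots & h & h-\ell(h) & h-2\ell(h)\\ \hline\hline
Y_{2,2,2} & 7,15,11,1 & 13.556 & 7.247 & 0.939\\
g & & 14.214 & 7.786 & 1.359\\
Y_{1,3,3} & 8,21,21,7,1 & 14.858 & 8.320 & 1.782\\
Y_{1,3,5} & 10,36,57,39,10,1 & 21.496 & 14.104 & 6.711\\
W_1(11,13) & 7,15,13,6,1 & 23.790 & 16.193 & 8.597\\
Y_{2,2,5} & 10,36,57,38,7 & 33.250 & 25.100 & 16.951\\
Y_{1,3,8} & 13,66,166,217,142,42,5 & 35.390 & 27.159 & 18.928\\
Q & 6,9,4,1 & 37.163 & 28.872 & 20.582\\
W_4(11,13) & 10,36,58,44,16,2 & 46.035 & 37.527 & 29.018\\
Y_{1,5,5} & 12,55,121,132,67,13,1 & 47.544 & 39.008 & 30.472\\
Y_{1,3,10} & 15,91,287,504,491,251,61,6 & 50.528 & 41.944 & 33.361\\
W_1(11,14) & 8,21,23,13,3 & 51.596 & 42.996 & 34.397\\
Y_{2,2,6} & 11,45,85,74,24,1 & 52.360 & 43.751 & 35.141\\
W_5(11,13) & 11,45,86,81,38,9,1 & 58.061 & 49.385 & 40.708\\
Y_{1,3,11} & 16,105,365,725,829,525,170,25,1 & 62.419 & 53.701 & 44.984\\
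Y_{1,4,7} & 13,66,166,217,142,41,3 & 63.306 & 54.581 & 45.856\\
W_6(11,13) & 12,55,122,139,82,25,3 & 76.854 & 68.045 & 59.236\\
Y_{1,3,12} & 17,120,456,1012,1333,1016,421,86,7 & 81.376 & 72.547 & 63.718\\
W_7(11,13) & 13,66,167,225,163,63,12,1 & 116.511 & 107.596 & 98.682\\
Y_{1,3,13} & 18,136,561,1377,2058,1845,946,256,32,1 & 121.967 & 113.045 & 104.123
\end{array}$
\caption{Heights for type IV. They are distinct, and no entry in the last three columns is within $0.002$ of an integer}\label{tab:h}
\end{table}

For a basic graph $B$, let $f_B=I(B,x)$, except that $f_B=g$ for $B=Y_{1,1,21}$.

\begin{prop}\label{prop:distinct}
The polynomials $f_B$ have pairwise distinct largest real roots. If $B$ is of type II, III or IV, then the height of $f_B$ is not an integer.
\end{prop}
\begin{proof}
The root for $K_4$ is $-\frac14$, and all the others are smaller, so we need only compare heights. Those of type I are distinct integers.

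In type II, the values $h-\ell(h)=c+1$ are distinct integers, different from $1,3,6,11,22$. In type III, note that $W_{12}(11,\tri)$ contains $P_{12}$ and so has height greater than $12$. By Table~\ref{tab:ex}, $Y_{1,4,6}$ has this same height, for which $h-2\ell(h)=24$. The values $h-2\ell(h)$ in type III are therefore the odd integers from $-1$ onwards and the positive even integers other than $4$ and $14$, each occurring once.

At $h=5,8,12,18,30$ we have $h-\ell(h)=1,3,6,11,22$ and $h-2\ell(h)=-3,-2,0,4,14$. So none of these five heights occurs in type II or III. By Lemma~\ref{lem:two}, of the three numbers $h$, $h-\ell(h)$ and $h-2\ell(h)$, only the second is an integer in type II, and only the third in type III. By Table~\ref{tab:h}, the heights in type IV are distinct, and none of the three numbers is an integer there. Hence no height occurs twice.
\end{proof}

\begin{corollary}\label{cor:free}
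If $\prod_BI(B,x)^{e_B}=1$, where $B$ runs over finitely many basic graphs and $e_B\in\mathbb Z$, then every $e_B$ is $0$.
\end{corollary}
\begin{proof}
Rewrite the product in terms of the $f_B$. This only adds the exponent of $Y_{1,1,21}$ to that of $A_{1,3}$, so if some exponent was nonzero then some exponent still is. Among the $f_B$ with nonzero exponent, take the one whose largest real root is greatest. That number is a root of none of the others, so it is a zero or a pole of the product. This is a contradiction.
\end{proof}

\section{The independence equivalence classes}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exchanges preserve the polynomial, by Proposition~\ref{prop:valid}. Conversely, let $H\in\mathcal I(G)$. Then all components of $G$ and $H$ are tame, and so appear in Proposition~\ref{prop:list}.

Comparing that list with Definition~\ref{def:basic}, we see that each connected tame graph is basic, or is $Y_{2,2,4}$ or $Y_{1,3,9}$, or is the left side of one of (X1)--(X6) or of an exchange in Table~\ref{tab:ex}. Apply these exchanges from left to right for as long as possible. The process ends, because each step splits a component into smaller ones, or replaces it with a basic graph, or replaces $D_n$ with $C_n$. As exchanges are reversible, we may assume that
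$$G=G_0\cup aY_{2,2,4}\cup bY_{1,3,9},\qquad H=H_0\cup a'Y_{2,2,4}\cup b'Y_{1,3,9},$$
where all components of $G_0$ and $H_0$ are basic. By (X7) and (X8),
$$\frac{I(G_0,x)}{I(H_0,x)}\left(\frac{I(P_1,x)I(C_{12},x)}{I(C_4,x)}\right)^{a-a'}\left(\frac{I(P_3,x)I(C_{21},x)}{I(C_3,x)I(C_7,x)}\right)^{b-b'}=1.$$
Only basic graphs occur here, so by Corollary~\ref{cor:free} each has total exponent $0$.

If $a>a'$, the exponent of $C_4$ shows that $G_0$ has at least $a-a'$ components $C_4$, so we can apply (X7) to $G$ that many times. If $a<a'$, we do the same to $H$. Thus we may assume $a=a'$. In the same way, the exponents of $C_3$ and $C_7$ show that (X8) can be applied until $b=b'$. Then $I(G_0,x)=I(H_0,x)$, and Corollary~\ref{cor:free} gives $G_0\cong H_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
By Theorem~\ref{thm:main}, a tame graph is independence unique exactly when no exchange applies to it. Exchange (X1) applies to every $C_n$ with $n\ge4$, and (X2) to every path of even order at least $4$. The only side of an exchange made up of $P_2$, $C_3$ and paths of odd order is $P_1\cup C_3$, in (X2). This proves (i). Apart from the sides of (X1), the only sides made up of cycles and graphs $D_n$ are $C_6$, $C_9$ and $C_{15}$. This proves (ii).
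\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
That (i) implies (ii) follows from~\eqref{eq:pc}.

Let $\mathcal L$ be the family in (iii). By inspection, if all components of one side of an exchange are in $\mathcal L$, then the same holds for the other side. Suppose that $H$ satisfies (ii) but is not in $\mathcal L$. The reduction in the proof of Theorem~\ref{thm:main} then produces a basic component $B\notin\mathcal L$, and all roots of $f_B$ are real and less than $-\frac14$. So $B$ is of type II, III or IV. Let $\xi$ be the largest root of $f_B$. As $f_B(0)=1$, the number $-1/\xi-2$ is an algebraic integer. Its conjugates all lie in $(-2,2)$, and it is the largest of them. By Kronecker's theorem it equals $2\cos(2\pi/m)$ for an integer $m\geq3$. So $f_B$ has height $m$, contrary to Proposition~\ref{prop:distinct}. Thus (ii) implies (iii).

Finally, (X7) and (X8) show that $Y_{2,2,4}$ and $Y_{1,3,9}$ satisfy (i). Every other member of $\mathcal L$ is equivalent to a union of paths, cycles and copies of $K_4^-$, $A_{1,2}$ and $A_{1,3}$. After adding suitable copies of $P_2$, $C_3$ and $C_5$, the first three rows of Table~\ref{tab:ex} turn this into a union of paths and cycles. So (iii) implies (i).
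\end{proof}

\end{document}
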